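\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\bi}{\mathbf i}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Lattice points and flag Bott--Samelson varieties]{Lattice points in Newton--Okounkov bodies of flag Bott--Samelson varieties and multiplicities of representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

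\begin{document}

\begin{abstract}
Fujita, Lee and Suh expressed the multiplicities of irreducible $G$-modules in spaces of sections over flag Bott--Samelson varieties, and in particular in tensor products, as numbers of lattice points in projections of Newton--Okounkov bodies. We give a short proof of their theorem which uses no quantum groups, canonical bases, crystals or standard monomials. The trace of the Frobenius morphism shows that every lattice point of the body is the leading exponent of a section. The same argument, together with Dirichlet's approximation theorem, shows that the body is a rational polytope.
\end{abstract}

\maketitle

\section{Introduction}

Bott--Samelson varieties allow one to study representations of a semisimple group $G$ through polynomials. Such a variety contains a natural affine space, on which every section of a line bundle becomes a polynomial, and the leading exponents of these polynomials give rise to a Newton--Okounkov body. Kaveh~\cite{Kav15} recognized the string polytopes of~\cite{BZ01,Lit98} among these bodies, and Fujita~\cite{Fuj18} extended this description to arbitrary words.

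Fujita, Lee and Suh~\cite{FLS20} carried the construction over to flag Bott--Samelson varieties. When the first factor of such a variety is $G$, the sections of a line bundle form a $G$-module. Their main result on representations, \cite[Theorem~3.1]{FLS20}, computes the multiplicities in the dual module by counting lattice points in a projection of the Newton--Okounkov body. It includes a polyhedral rule for tensor products, different from that of Berenstein and Zelevinsky~\cite{BZ01}.

A Newton--Okounkov body records all powers of a line bundle at once. In general it need not be a polytope, and its lattice points need not come from sections of the bundle itself. This is the chief difficulty of the theorem. In~\cite{FLS20} it is resolved by the results of~\cite{Fuj18}, which rest on global bases of tensor products of modules over quantum groups and on the generalized Demazure crystals of~\cite{LLM02}. The multiplicities are then read off with the help of Demazure crystals~\cite{Kas93}. We know of no earlier proof which avoids this theory.

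Our purpose is to prove the theorem directly, in its full generality (see Theorem~\ref{thm_main}). For a Bott--Samelson variety with canonical class $K$, we consider the semigroup $S$ of all pairs (line bundle, leading exponent of a section), the closed cone $C$ which it spans, and the vector $\kappa=(-K,(1,\dots,1))$. Three families of explicit sections show that $\kappa$ is an interior point of $C$ (see Proposition~\ref{prop_interior}). The trace of Frobenius shows that subtracting $\kappa$ from an interior lattice point of $C$ gives an element of $S$ (see Proposition~\ref{prop_trace}). Hence every lattice point $\gamma$ of $C$ belongs to $S$, because $\gamma+\kappa$ is interior. The same two facts force $C$ to be rational polyhedral. A computation in $\SL(2)$ then relates the projected body to lowest weight vectors.

Several of the ideas have a history. Frobenius methods for Bott--Samelson varieties go back to Mehta and Ramanathan~\cite{MR85}, and the compatibility of the trace with leading terms was exploited by Knutson~\cite{Knu09}. The closest precedent for our treatment of $S$ is the theorem of Datta, Schwede and Tucker~\cite{DST24} that split $F$-regular monoid algebras are finitely generated. Lemma~\ref{lem_polyhedral} is an easy relative of the Diophantine criteria found there and in Ambro's work on Shokurov's saturation condition~\cite{Amb07}. For other valuations on Bott--Samelson varieties, polyhedrality of the global cone is proved by birational geometry in~\cite{MSS17,SS17}. The use of unipotent invariants to attach convex bodies to multiplicities is due to Okounkov~\cite{Oko96} and to Kaveh and Khovanskii~\cite{KK12a}. What we add is the observation that $\kappa$ is interior, and its use to obtain exact lattice point counts.

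By Fujita's theorem, the polytopes below coincide with the generalized string polytopes defined through crystals. We neither use nor reprove this identification, and we do not list the defining inequalities. The results of~\cite{FLS20} on degenerations and Duistermaat--Heckman measures are independent of our subject.

The rest of the text has two parts. In Section~\ref{sec_NO} we determine the lattice points of the Newton--Okounkov bodies and show that these bodies are polytopes. In Section~\ref{sec_rep} we deduce the multiplicity formula and specialize it to tensor products.

\section{Newton--Okounkov bodies of flag Bott--Samelson varieties}\label{sec_NO}

\subsection{Flag Bott--Samelson varieties and their sections}\label{subsec_def}
Throughout, $G$ is a simply-connected semisimple complex algebraic group of rank $n$, with maximal torus $H$ and Borel subgroup $B\supset H$. The unipotent radical of the opposite Borel subgroup is $U^-$. The simple roots $\alpha_i$, fundamental weights $\varpi_i$, simple reflections $s_i$ and Chevalley generators $E_i,F_i$ are indexed by $[n]=\{1,\dots,n\}$, and we put $y_i(t)\coloneqq\exp(tF_i)$. An integral weight $\mu$ defines a character $e^\mu$ of $B$. For dominant $\lambda$, we write $V(\lambda)$ for the irreducible module with highest weight vector $v_\lambda$ of weight $\lambda$. For $I\subset[n]$, we put $W_I\coloneqq\langle s_i\mid i\in I\rangle$ and $P_I\coloneqq BW_IB$.

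A sequence $\cI=(I_1,\dots,I_r)$ of subsets of $[n]$ determines the \emph{flag Bott--Samelson variety}
\[
Z_\cI\coloneqq(P_{I_1}\times\dots\times P_{I_r})/B^r,
\qquad p\cdot b\coloneqq(p_1b_1,b_1^{-1}p_2b_2,\dots,b_{r-1}^{-1}p_rb_r).
\]
It is an iterated bundle with fibers $P_{I_k}/B$, hence smooth and projective (see~\cite[II.13]{Jan03}). Integral weights $\lambda_1,\dots,\lambda_r$ determine a line bundle $\cL_{\cI,\lambda_1,\dots,\lambda_r}$, whose sections are the regular functions $\sigma$ on $P_{I_1}\times\dots\times P_{I_r}$ with
\begin{equation}\label{eq_section}
\sigma(p\cdot b)=e^{\lambda_1}(b_1)\cdots e^{\lambda_r}(b_r)\,\sigma(p).
\end{equation}
The group $P_{I_1}$ acts on them by $(g\sigma)(p)=\sigma(g^{-1}p_1,p_2,\dots,p_r)$.

For a word $\bi=(i_1,\dots,i_N)$, the sequence $(\{i_1\},\dots,\{i_N\})$ gives the ordinary Bott--Samelson variety $Z_\bi$. It contains the open chart
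\[
\C^N\hookrightarrow Z_\bi,\qquad \mathbf t\mapsto[y_{i_1}(t_1),\dots,y_{i_N}(t_N)].
\]
Every line bundle $L$ on $Z_\bi$ has a trivialization on this chart, unique up to a scalar. Thus a nonzero section $\sigma$ becomes a polynomial $\bar\sigma(\mathbf t)$. We let $\deg\sigma\in\Z^N$ be the largest exponent in $\bar\sigma$ for the lexicographic order with $t_1>\dots>t_N$, and we set
\[
S_L\coloneqq\{\deg\sigma\mid 0\ne\sigma\in H^0(Z_\bi,L)\}.
\]
Degrees add under multiplication. By Gaussian elimination, the number of degrees occurring in a linear space of sections is its dimension.

Given $\cI$, choose for each $k$ a reduced word $(i_{k,1},\dots,i_{k,N_k})$ for the longest element of $W_{I_k}$. Let $\bi$ be the concatenation of these words, of length $N=N_1+\dots+N_r$. Multiplication within each block defines a morphism $\eta\colon Z_\bi\to Z_\cI$. The following standard fact is also the starting point of~\cite{FLS20}.

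\begin{lemma}\label{lem_pullback}
The morphism $\eta$ is birational, and $\eta^*\colon H^0(Z_\cI,\cL)\to H^0(Z_\bi,\eta^*\cL)$ is bijective for every line bundle $\cL$.
\end{lemma}
\begin{proof}
For a reduced expression $w=s_{j_1}\cdots s_{j_m}$, multiplication gives a bijection $Bs_{j_1}B\times^B\dots\times^BBs_{j_m}B\to BwB$. Applying this to each block, we see that $\eta$ restricts to a bijection between dense open subsets, so it is birational. Since $Z_\cI$ is normal and $\eta$ is projective, we have $\eta_*\mathcal O=\mathcal O$. The projection formula finishes the proof.
\end{proof}

In particular, $\cL$ and $\eta^*\cL$ have the same Newton--Okounkov body for every valuation, which is \cite[Theorem~2.22]{FLS20}. Now let $\lambda_1,\dots,\lambda_r$ be dominant, $\cL=\cL_{\cI,\lambda_1,\dots,\lambda_r}$ and $L=\eta^*\cL$. We identify sections of $\cL$ with sections of $L$, so that
\begin{equation}\label{eq_polynomial}
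\bar\sigma(\mathbf t)=\sigma\Bigl(\prod_{l=1}^{N_1}y_{i_{1,l}}(t_{1,l}),\dots,\prod_{l=1}^{N_r}y_{i_{r,l}}(t_{r,l})\Bigr).
\end{equation}
Let $\tau(p)$ be the product over $k$ of the coefficients of $v_{\lambda_k}$ in $p_1\cdots p_kv_{\lambda_k}$. This is a section of $\cL$ with $\bar\tau=1$. Up to a scalar it is the only section without zeros on the chart, so it is the normalizing section used in~\cite[\S2.3]{Fuj18} and~\cite{FLS20}. The highest term valuation $v_\bi^{\rm high}$ sends $\sigma/\tau^m$ to $-\deg\sigma$. Writing tensor products of line bundles additively, we obtain the following description of the Newton--Okounkov body, which may serve as its definition:
\begin{equation}\label{eq_body}
\Delta_{\bi,\lambda_1,\dots,\lambda_r}\coloneqq-\Delta(Z_\cI,\cL,v_\bi^{\rm high},\tau)
=\overline{\bigcup_{m>0}\tfrac1m S_{mL}}\subset\R^N.
\end{equation}

\subsection{Line bundles over Bott--Samelson varieties}
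Let $\bi=(i_1,\dots,i_N)$ be any word. We denote by $L_j(\mu)\in\Pic(Z_\bi)$ the class given by~\eqref{eq_section} with weight $\mu$ in position $j$ and zero elsewhere, and we set $L_0(\mu)\coloneqq0$. Forgetting the last factor repeatedly exhibits $Z_\bi$ as a tower of $\mathbb P^1$-bundles. At the $j$th stage, $L_j(\varpi_{i_j})$ has degree one on the fibers and $L_j(\alpha_{i_j})$ is the relative tangent bundle. Therefore the $L_j(\varpi_{i_j})$ form a basis of $\Pic(Z_\bi)$, and the canonical class satisfies $-K=\sum_jL_j(\alpha_{i_j})$.

Put $\delta_j\coloneqq L_j(\varpi_{i_j})-L_{j-1}(\varpi_{i_j})$ and $D_j\coloneqq\delta_j+L_{j-1}(\alpha_{i_j})$. For $i\ne i_j$, the character $e^{\varpi_i}$ extends to $P_{\{i_j\}}$, and its value at $p_j$ is a nowhere vanishing section of $L_j(\varpi_i)-L_{j-1}(\varpi_i)$. Consequently
\begin{equation}\label{eq_step}
L_j(\mu)-L_{j-1}(\mu)=\langle\mu,\alpha_{i_j}^\vee\rangle\,\delta_j
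\end{equation}
for every weight $\mu$. Taking $\mu=\alpha_{i_j}$ gives $L_j(\alpha_{i_j})=D_j+\delta_j$. Taking $\mu=\sum_i\varpi_i$ and summing over $j$ gives $\sum_j\delta_j=\sum_iL_N(\varpi_i)$. We recover the familiar formula (cf.~\cite[\S2.2]{BK05})
\begin{equation}\label{eq_canonical}
-K=\sum_{j=1}^ND_j+\sum_{i=1}^nL_N(\varpi_i).
\end{equation}

Let $\mathbf e_1,\dots,\mathbf e_N$ be the standard basis of $\Z^N$, and let $\one$ be their sum. In the lattice $\Lambda\coloneqq\Pic(Z_\bi)\oplus\Z^N$, consider the semigroup and the vector
\[
S\coloneqq\{(L,\mathbf x)\mid\mathbf x\in S_L\},\qquad\kappa\coloneqq(-K,\one).
\]
Let $C\subset\Lambda\otimes\R$ be the closed convex cone spanned by $S$.

\begin{proposition}\label{prop_interior}
The semigroup $S$ generates the group $\Lambda$, and $\kappa\in\Int C$.
\end{proposition}
\begin{proof}
For $g\in G$, let $a_i(g)$ and $c_i(g)$ be the coefficients of $v_{\varpi_i}$ and $F_iv_{\varpi_i}$ in the weight decomposition of $gv_{\varpi_i}$. Both are multiplied by $e^{\varpi_i}(b)$ when $g$ is replaced by $gb$ with $b\in B$. Put $g_j\coloneqq p_1\cdots p_j$, with $g_0$ the identity. Then $a_i(g_j)$ and $c_i(g_j)$ are sections of $L_j(\varpi_i)$. On the chart they equal $1$ and $\sum_{l\le j,\,i_l=i}t_l$, respectively. We claim that $S$ contains
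\begin{enumerate}
\item[(a)] $(L_j(\varpi_i),0)$ for all $i$ and $j$;
\item[(b)] $(L_{j-1}(\varpi_{i_j})+L_N(\varpi_{i_j}),\mathbf e_j)$ for $1\le j\le N$;
\item[(c)] $(D_j,\mathbf e_j)$ for $1\le j\le N$.
\end{enumerate}
For (a), use $a_i(g_j)$. For (b) and (c), write $i=i_j$. The section
\[
a_i(g_{j-1})c_i(g_N)-c_i(g_{j-1})a_i(g_N)
\]
equals $\sum_{l\ge j,\,i_l=i}t_l$ on the chart. Its leading term is $t_j$, which gives (b). The group $P_{\{i\}}$ preserves the plane spanned by $v_{\varpi_i}$ and $F_iv_{\varpi_i}$, and $B$ acts on the quotient of this plane by $\C v_{\varpi_i}$ with weight $\varpi_i-\alpha_i$. Hence $c_i(p_j)$ is a section of $L_{j-1}(\alpha_i-\varpi_i)+L_j(\varpi_i)=D_j$. It equals $t_j$ on the chart, which gives (c).

The elements (a) and (c) generate $\Lambda$. Moreover,~\eqref{eq_canonical} shows that
\[
\kappa=\sum_j(D_j,\mathbf e_j)+\sum_i(L_N(\varpi_i),0)\in S.
\]
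It remains to prove that a linear form $\ell$ with $\ell\ge0$ on $C$ and $\ell(\kappa)=0$ is zero. Such a form vanishes on each of the summands above. We show by induction on $j$ that it vanishes on $(L_j(\mu),0)$ for all $\mu$, and on $(0,\mathbf e_j)$ if $j\ge1$. The case $j=0$ is trivial. If the assertion holds for $j-1$, then (b) gives $\ell(0,\mathbf e_j)\ge0$, while (a) gives $\ell(L_j(\varpi_{i_j}),0)\ge0$. The sum of these two numbers is $\ell(D_j,\mathbf e_j)=0$, so both are zero. Thus $\ell(\delta_j,0)=0$, and~\eqref{eq_step} completes the induction. Hence $\ell=0$.
\end{proof}

\subsection{Lattice points of Newton--Okounkov bodies}
This subsection is devoted to the following statement, which treats all line bundles at once.

\begin{theorem}\label{thm_cone}
For every word $\bi$, we have $S=C\cap\Lambda$, and $C$ is a rational polyhedral cone.
\end{theorem}

We need one fact from positive characteristic (see~\cite[\S1.3]{BK05}). Let $X$ be a smooth variety over $\overline{\mathbb F}_p$, with absolute Frobenius morphism $\mathrm{Fr}$. The Cartier operator gives an $\mathcal O_X$-linear \emph{trace map} $\mathrm{Fr}_*\omega_X\to\omega_X$. In any local coordinates, with $d\mathbf t=dt_1\wedge\dots\wedge dt_N$, it is $f\,d\mathbf t\mapsto\Tr(f)\,d\mathbf t$, where
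\begin{equation}\label{eq_trace}
\Tr\Bigl(\sum_{\mathbf a}c_{\mathbf a}\mathbf t^{\mathbf a}\Bigr)
=\sum_{\mathbf b}\bigl(c_{p(\mathbf b+\one)-\one}\bigr)^{1/p}\,\mathbf t^{\mathbf b}.
\end{equation}
Tensoring with a line bundle $M$, we get a map $H^0(X,K+pM)\to H^0(X,K+M)$, given by the same formula in a local trivialization of $M$.

\begin{proposition}\label{prop_trace}
If $\gamma\in\Lambda\cap\Int C$, then $\gamma-\kappa\in S$.
\end{proposition}
\begin{proof}
\emph{Step 1. There is a finite set $T\subset S$ such that $p\gamma-\kappa$ is a sum of elements of $T$ for all large integers $p$.}
This is a standard argument (cf.~\cite{KK12}). Choose a finite set $T_0\subset S$ generating $\Lambda$. For small $\varepsilon>0$, the point $\gamma-\varepsilon\sum_{\theta\in T_0}\theta$ is interior to $C$, so it is a nonnegative combination of finitely many elements of $S$. Thus $\gamma=\sum_{\theta\in T}c_\theta\theta$ with $T_0\subset T\subset S$, with $T$ finite, and with all $c_\theta>0$. The lattice vectors $p\gamma-\kappa-\sum_\theta\lfloor pc_\theta\rfloor\theta$ are bounded, so they take finitely many values. Each value is an integral combination of $T$. Since $\lfloor pc_\theta\rfloor\to\infty$, the assertion follows.

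\smallskip
\emph{Step 2. Reduction modulo $p$.}
Using the Chevalley group, we define $Z_\bi$, its chart and the bundles $L_j(\mu)$ over $\Z$. The resulting scheme is again a tower of $\mathbb P^1$-bundles, so its fiber over $\overline{\mathbb F}_p$ has the same Picard group and the same canonical class. Define $S_L^{(p)}$ and the semigroup $S^{(p)}\subset\Lambda$ on this fiber as before. For each fixed $L$,
\begin{equation}\label{eq_reduction}
S_L^{(p)}=S_L\quad\text{for all but finitely many primes }p.
\end{equation}
Indeed, by flat base change and Gaussian elimination, $H^0(Z_\bi,L)$ has a basis of sections defined over $\Z$ with distinct degrees. If $p$ divides none of their leading coefficients, then $S_L\subset S_L^{(p)}$. On the other hand, $|S_L^{(p)}|\le|S_L|$ for almost all $p$, by upper semicontinuity of $\dim H^0$ (see~\cite[III.12.8]{Har77}).

\smallskip
\emph{Step 3. The trace.}
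Write $\gamma=(M,\mathbf z)$. Take a prime $p$ large enough for Step~1, and such that~\eqref{eq_reduction} holds for $K+M$ and for the finitely many bundles occurring in $T$. Then $T\subset S^{(p)}$, and hence
\[
(K+pM,\;p\mathbf z-\one)=p\gamma-\kappa\in S^{(p)}.
\]
So in characteristic $p$ there is a section of $K+pM$ of degree $p\mathbf z-\one$. The map $\mathbf b\mapsto p(\mathbf b+\one)-\one$ preserves the lexicographic order. By~\eqref{eq_trace}, the trace of this section is therefore a nonzero section of $K+M$ of degree $\mathbf z-\one$. Thus $\mathbf z-\one\in S^{(p)}_{K+M}=S_{K+M}$, which means that $\gamma-\kappa\in S$.
\end{proof}

The next lemma is needed only for polyhedrality, not for the counting of lattice points.

\begin{lemma}\label{lem_polyhedral}
Let $\Lambda$ be a lattice, $C\subset\Lambda\otimes\R$ a closed convex cone, and $\kappa\in\Lambda\cap\Int C$. If $\gamma-\kappa\in C$ for all $\gamma\in\Lambda\cap\Int C$, then $C$ is rational polyhedral.
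\end{lemma}
\begin{proof}
A closed convex set with nonempty interior is the intersection of its tangent half-spaces, that is, of the half-spaces which are the only supporting half-space at some boundary point (see~\cite[Theorem~18.8]{Roc70}). Let $\{\ell\ge0\}$ be tangent to $C$ at $y$, where $\ell$ is linear and $\ell(\kappa)=1$. Since $C$ contains a ball around $\kappa$, these forms $\ell$ lie in a bounded set. Hence it suffices to prove that $\ell(\Lambda)\subset\Z$.

Suppose not. Adding a multiple of $\kappa$ to a suitable lattice vector, we find $z\in\Lambda$ with $0<\ell(z)<1$. The line $z+\R y$ meets $\Int C$. Otherwise some nonzero linear form would be nonnegative on $C$ and nonpositive on this line. It would vanish at $y$, so it would be a positive multiple of $\ell$, contradicting $\ell(z)>0$. As $y\in C$, it follows that $\Int C$ contains a ball of fixed radius around $z+sy$ for all large $s$.

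By Dirichlet's approximation theorem, there are $u\in\Lambda$ and large $s$ with $u-sy$ as small as we wish. Then $z+u\in\Lambda\cap\Int C$, and $\ell(z+u)=\ell(z)+\ell(u-sy)<1$. Thus $\ell(z+u-\kappa)<0$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cone}]
If $\gamma\in C\cap\Lambda$, then $\gamma+\kappa\in\Int C$ by Proposition~\ref{prop_interior}, so $\gamma\in S$ by Proposition~\ref{prop_trace}. The two propositions also verify the hypotheses of Lemma~\ref{lem_polyhedral}.
\end{proof}

\begin{corollary}\label{cor_body}
In the setting of~\eqref{eq_body}, the set $\Delta_{\bi,\lambda_1,\dots,\lambda_r}$ is a rational convex polytope, and its lattice points are exactly the degrees of the nonzero sections of $\cL_{\cI,\lambda_1,\dots,\lambda_r}$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm_cone}, the fiber $C_L\coloneqq\{\mathbf x\mid(L,\mathbf x)\in C\}$ is a rational polyhedron, and $C_L\cap\frac1m\Z^N=\frac1mS_{mL}$ for all $m>0$. Its rational points are dense in it, so $C_L=\Delta_{\bi,\lambda_1,\dots,\lambda_r}$. It contains $0=\deg\tau$ and has finitely many lattice points, so it contains no rational ray from $0$. Hence it is bounded.
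\end{proof}

\section{Applications to representation theory}\label{sec_rep}
We now assume that $I_1=[n]$, so that $G$ acts on the sections of $\cL_{\cI,\lambda_1,\dots,\lambda_r}$. Let $\pi_{\ge2}\colon\R^N\to\R^{N_2+\dots+N_r}$ forget the first block of coordinates, and put
\[
\widehat\Delta_{\bi,\lambda_1,\dots,\lambda_r}\coloneqq\pi_{\ge2}(\Delta_{\bi,\lambda_1,\dots,\lambda_r}).
\]
By Corollary~\ref{cor_body}, this is a rational convex polytope.

\begin{theorem}[{\cite[Theorem~3.1]{FLS20}}]\label{thm_main}
Suppose that $\cI=(I_1,\dots,I_r)$ has $I_1=[n]$, and that $\bi=(i_{k,l})$ is a concatenation of reduced words for the longest elements of $W_{I_1},\dots,W_{I_r}$. Let $\lambda_1,\dots,\lambda_r,\nu$ be dominant integral weights. Then the multiplicity of $V(\nu)$ in $H^0(Z_\cI,\cL_{\cI,\lambda_1,\dots,\lambda_r})^*$ is the number of lattice points $\mathbf x=(x_{k,l})$ of $\widehat\Delta_{\bi,\lambda_1,\dots,\lambda_r}$ such that
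\begin{equation}\label{eq_weight}
\lambda_1+\dots+\lambda_r-\sum_{k=2}^r\sum_{l=1}^{N_k}x_{k,l}\,\alpha_{i_{k,l}}=\nu.
\end{equation}
\end{theorem}

The proof rests on a lemma about an arbitrary vector in a $G$-module. Its counterpart for crystals is a basic fact about string parametrizations (see~\cite{Kas93,Lit98}). We give a direct argument.

\begin{lemma}\label{lem_invariant}
Let $(j_1,\dots,j_m)$ be a reduced word for the longest element of the Weyl group, and put $y(\mathbf u)\coloneqq y_{j_1}(u_1)\cdots y_{j_m}(u_m)$. For every nonzero vector $\sigma$ in a finite-dimensional $G$-module, the lexicographically leading coefficient of the polynomial $\mathbf u\mapsto y(\mathbf u)^{-1}\sigma$ is $U^-$-invariant.
\end{lemma}
\begin{proof}
Put $\sigma_0\coloneqq\sigma$, and let $\sigma_k$ be the leading coefficient of $u\mapsto y_{j_k}(-u)\sigma_{k-1}$. The vector in question is $\sigma_m$. Put $w_k\coloneqq s_{j_k}\cdots s_{j_1}$, and let $\mathfrak a_k$ be the sum of the root spaces $\mathfrak g_\beta$ with $\beta<0$ and $w_k^{-1}\beta>0$. Then $\mathfrak a_0=0$, and $\mathfrak a_m$ is the Lie algebra of $U^-$. We prove by induction that $\mathfrak a_k\sigma_k=0$.

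Write $i=j_k$. Since the word is reduced, we have $w_{k-1}^{-1}\alpha_i>0$. Hence $F_i\notin\mathfrak a_{k-1}$, the space $\mathfrak a_{k-1}$ is stable under $\operatorname{ad}E_i$, and
\[
\mathfrak a_k=\C F_i\oplus s_i\mathfrak a_{k-1}.
\]
The vector $\sigma_k$ is a multiple of the last nonzero vector $F_i^d\sigma_{k-1}$, so $F_i\sigma_k=0$. For $u\ne0$, a matrix computation in $\SL(2)$ gives
\[
g_u\coloneqq\exp(E_i/u)\,y_i(-u)=n_u\exp(-E_i/u),
\]
where $n_u$ represents $s_i$. Therefore $\Ad(g_u)\mathfrak a_{k-1}=s_i\mathfrak a_{k-1}$, and by induction this space annihilates $u^{-d}g_u\sigma_{k-1}$. The latter vector tends to $\sigma_k$ as $u\to\infty$, so $s_i\mathfrak a_{k-1}$ annihilates $\sigma_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Write $\cL=\cL_{\cI,\lambda_1,\dots,\lambda_r}$ and $V=H^0(Z_\cI,\cL)$, and omit the subscripts of $\Delta$ and $\widehat\Delta$. Split the coordinates as $\mathbf t=(\mathbf u,\mathbf t')$, where $\mathbf u$ is the first block, and define $y(\mathbf u)$ using the first block of $\bi$. By~\eqref{eq_polynomial}, the polynomial of a $U^-$-invariant section does not depend on $\mathbf u$.

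Let $\sigma$ be a nonzero section of a positive power of $\cL$, and expand $y(\mathbf u)^{-1}\sigma=\sum_{\mathbf b}\mathbf u^{\mathbf b}\sigma_{\mathbf b}$. Then~\eqref{eq_polynomial} gives
\[
\bar\sigma(\mathbf u,\mathbf t')=\sum_{\mathbf b}\mathbf u^{\mathbf b}\,\bar\sigma_{\mathbf b}(0,\mathbf t').
\]
Let $\mathbf a$ be the largest index with $\sigma_{\mathbf a}\ne0$. By Lemma~\ref{lem_invariant}, the section $\sigma_{\mathbf a}$ is $U^-$-invariant, so $\bar\sigma_{\mathbf a}(0,\mathbf t')=\bar\sigma_{\mathbf a}(\mathbf u,\mathbf t')\ne0$. Consequently, for some $\mathbf x$,
\begin{equation}\label{eq_projection}
\deg\sigma=(\mathbf a,\mathbf x)\qquad\text{and}\qquad\deg\sigma_{\mathbf a}=(0,\mathbf x).
\end{equation}
By~\eqref{eq_body}, the map $(\mathbf a,\mathbf x)\mapsto(0,\mathbf x)$ therefore sends $\Delta$ into itself, and so $\widehat\Delta=\{\mathbf x\mid(0,\mathbf x)\in\Delta\}$. By Corollary~\ref{cor_body} and~\eqref{eq_projection}, the lattice points of $\widehat\Delta$ are exactly those $\mathbf x$ for which $(0,\mathbf x)$ is the degree of a nonzero element of $V^{U^-}$.

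It remains to compare weights. For $h\in H$, we have $h^{-1}y_i(t)h=y_i(e^{\alpha_i}(h)t)$. Together with~\eqref{eq_section}, this shows that $H$ acts on the polynomials $\bar\sigma$ by giving the monomial $\prod t_{k,l}^{x_{k,l}}$ the weight $\sum x_{k,l}\alpha_{i_{k,l}}-\sum\lambda_k$. The degree of an element of $V^{U^-}$ is the degree of one of its weight components. Thus the lattice points satisfying~\eqref{eq_weight} correspond to the degrees occurring in the weight space of $V^{U^-}$ of weight $-\nu$. Their number is the dimension of this space. This dimension is the multiplicity of $V(\nu)^*$ in $V$, which equals that of $V(\nu)$ in $V^*$.
\end{proof}

In particular, we obtain the tensor product rules of~\cite[\S3]{FLS20}.

\begin{corollary}
Let $\bi$ be a concatenation of $r$ reduced words for the longest element of the Weyl group. The multiplicity of $V(\nu)$ in $V(\lambda_1)\otimes\dots\otimes V(\lambda_r)$ is the number of lattice points of $\widehat\Delta_{\bi,\lambda_1,\dots,\lambda_r}$ satisfying~\eqref{eq_weight}.
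\end{corollary}
\begin{proof}
For $\cI=([n],\dots,[n])$, the substitution $g_k=p_1\cdots p_k$ identifies $Z_\cI$ with $(G/B)^r$, on which $G$ acts diagonally. By~\eqref{eq_section} and the Borel--Weil theorem, the space of sections is $V(\lambda_1)^*\otimes\dots\otimes V(\lambda_r)^*$. Now apply Theorem~\ref{thm_main}.
\end{proof}

\begin{example}
Take $G=\SL(2)$, $\bi=(1,1)$ and $L=aL_1(\varpi_1)+bL_2(\varpi_1)$ with $a,b\ge0$. The space of sections has dimension $(a+1)(b+1)$. It contains $t_2^{x}\,t_1^{j}(t_1+t_2)^{k}$, of degree $(j+k,x)$, whenever $x\ge0$, $0\le j\le a-x$ and $0\le k\le b-x$. A dimension count shows that there are no other degrees. Thus $C$ is defined in the coordinates $(a,b,x_1,x_2)$ by the nonnegativity of
\[
x_1,\qquad x_2,\qquad a-x_2,\qquad b-x_2,\qquad a+b-x_1-2x_2.
\]
Each of these forms takes the value $1$ at $\kappa=(2,2,1,1)$, in agreement with the proof of Lemma~\ref{lem_polyhedral}. The projected polytope is the interval $[0,\min\{a,b\}]$, and Theorem~\ref{thm_main} is the Clebsch--Gordan formula.
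\end{example}

\end{document}
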